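# Space-Optimal Perfect $L_p$ Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the space complexity of perfect $L_p$ sampling in turnstile streams up to constant factors, for every fixed $p\in(0,2]$ and every failure probability $\delta\ge 1/\mathrm{poly}(n)$. For $p<2$ our sampler uses $O(\log^2 n\log(1/\delta))$ bits, which removes a $(\log\log n)^2$ factor from the best previous bound. For $p=2$ it uses $O(\log^3 n)$ bits even when $\delta=1/\mathrm{poly}(n)$, where the best previous bound was $O(\log^4 n)$. Both bounds match known lower bounds. The samplers need no random oracle and have polylogarithmic worst-case update and query time.

## 1. Introduction

A turnstile stream applies updates $x_i\leftarrow x_i+\Delta$ to a vector $x\in\mathbb Z^n$. All entries stay bounded by $M=n^{O(1)}$, and the final vector is nonzero. Put $\pi_i=|x_i|^p/\|x\|_p^p$ and fix any constant $c\ge2$.

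A *perfect $L_p$ sampler* outputs FAIL with probability at most $\delta$. Conditioned on not failing, it outputs $i$ with probability $\pi_i\pm n^{-c}$. Because of this additive error, only $\delta\ge n^{-O(1)}$ is of interest. Space is counted in bits and includes all stored randomness.

### Previous results

Monemizadeh and Woodruff [MW] introduced $L_p$ samplers. Improving on [AKO], Jowhari, Sağlam and Tardos [JST, Theorem 1] gave a sampler for $0<p<2$ with $O(\epsilon^{-\max(1,p)}\log^2n\log(1/\delta))$ bits, with an extra $\log(1/\epsilon)$ factor at $p=1$. It has relative error $O(\epsilon)$ both in the sampling probabilities and in its estimate of the sampled entry. The best later results are as follows.

* **$0<p<2$.** Jayaram and Woodruff [JW] gave a perfect sampler with $O(\log^2n(\log\log n)^2\log(1/\delta))$ bits and polynomial update time. They avoid the $(\log\log n)^2$ factor with a random oracle, or when $\delta=1/\mathrm{poly}(n)$. Swartworth, Woodruff and Zhou [SWZ] obtained polylogarithmic update time, still with $\mathrm{poly}(\log\log n)$ overhead in space. Kapralov et al. [KNP+] proved the lower bound $\Omega(\log^2n\log(1/\delta))$.
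* **$p=2$.** The best upper bound is $O(\log^3n\log(1/\delta))$ [JW]. Woodruff and Zhou [WZ] obtained expected polylogarithmic update time with an extra $(\log\log n)^2$ factor in space. Swartworth and Woodruff [SW] showed that linear sketches need $\Omega(\log^2n)$ rows. As noted in [WZ], combining this with Jiang, Liu and Yu [JLY] gives a lower bound of $\Omega(\log^3n)$ bits.
* **$p>2$.** Woodruff, Xie and Zhou [WXZ] gave a perfect sampler with $n^{1-2/p}\,\mathrm{polylog}(n)$ bits. They also showed that linear sketches need $\Omega(n^{1-2/p}\log n)$ rows.

### New results

Let $H=\sum_{j=1}^n j^{-2/p}$. This is $\Theta(1)$ for $p<2$, $\Theta(\log n)$ for $p=2$, and $\Theta(n^{1-2/p})$ for $p>2$.

**Theorem 1.** Fix $p>0$. Let $n^{-O(1)}\le\epsilon,\delta\le1/2$ and $v=\epsilon^{-\min(p,2)}H\log(1/\delta)$. There is a perfect $L_p$ sampler with failure probability $\delta$ that uses $O(v\log^2n)$ bits. It also estimates the sampled entry, with relative error at most $\epsilon$ except with probability $n^{-c}$. It is a linear sketch with $O(v\log n)$ rows. Its worst-case update time is $v\cdot\mathrm{polylog}(n)$, and for $p\le2$ so is its query time.

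Here $\epsilon$ affects only the estimate, so for sampling alone one takes $\epsilon=1/2$. Compared with [JST], the distribution is now perfect, and the exponent of $1/\epsilon$ is $p$ rather than $\max(1,p)$. For $p>2$ and constant $\delta$, the theorem gives $O(n^{1-2/p}\log^2n)$ bits and the optimal number of rows.

**Theorem 2.** There is an algorithm using $O(\log^3n)$ bits whose output is within total variation distance $n^{-c}$ of the $L_2$ distribution of $x$. Its worst-case update and query times are $\mathrm{polylog}(n)$.

Together with the lower bounds quoted above, these give the following.

**Corollary.** For $n^{1-c}\le\delta\le1/3$, and sufficiently large polynomial bounds on $M$ and the stream length, the space complexity of perfect $L_p$ sampling is
$$\Theta(\log^2n\log(1/\delta))\ \text{ for } 0<p<2,\qquad \Theta(\log^3n)\ \text{ for } p=2 .$$

### Ideas and credit

We use the random scaling of [AKO, JST], the duplication and random threshold of [JW], and a dense Gaussian sketch as in [SWZ]. There are three new ingredients.

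1. Each coordinate gets a *geometric* number of copies. By memorylessness, the noise seen by the first copy has exactly the same law for every coordinate. This is an analogue of the Mecke formula for Poisson processes.
2. A copy is tested by the angle between its sketch column and the sketch. The probability of passing depends on only two numbers. So Nisan's generator, applied twice in the manner of Indyk [Ind], derandomizes the test at no extra cost.
3. For $p=2$ we do not repeat a sampler. We run $O(\log n)$ different steps whose output probabilities telescope to $\pi$.

The proof of Theorem 2 also uses cosine estimators and infinitely divisible sketches [KNW, PW], and Stefanski's use of complex noise for unbiased estimation [Ste].

## 2. Conventions and tools

A quantity is *negligible* if it can be made at most $n^{-C}$, for any prescribed $C$, at a constant-factor cost in space. The polynomial bounds on all parameters are fixed before $C$. We write $A\approx B$ if $A-B$ is negligible. "Whp" means except with negligible probability. Unmarked norms are Euclidean, and $n$ is sufficiently large.

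**(T1) Gaussian matrices [DS].** A $k\times2$ matrix with independent $N(0,1/k)$ entries has both singular values in $[0.9,1.1]$ with probability $1-e^{-\Omega(k)}$. We take $k=O(\log n)$ large enough that this holds whp.

**(T2) Nisan's generator [Nis].** Call a read-once branching program *narrow* if its length and width are $n^{O(1)}$. There is a generator with an $O(\log^2n)$-bit seed that changes the law of the final state of every narrow program negligibly in total variation. Each output bit is computable in $\mathrm{polylog}(n)$ time and $O(\log^2n)$ space. The programs are nonuniform, so they may depend on $x$.

**(T3) Random variables.** For $u>0$, the inverse Gaussian law $\mathrm{IG}(u)$ is defined by
$$\mathbb E\,e^{-sV}=\exp\big(-u(\sqrt{1+2s}-1)\big).$$
To sample it [MSH], draw $N\sim N(0,1)$ and put $V_\pm=\frac14(\sqrt{N^2+4u}\pm|N|)^2$. Return $V_-$ with probability $u/(u+V_-)$, and $V_+$ otherwise.

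Let $\eta$ be any inverse polynomial in $n$. Gaussian, exponential and $\mathrm{IG}(u)$ variables, with $u,1/u\le n^{O(1)}$, can be generated from $O(\log n)$ random bits as $O(\log n)$-bit fixed-point numbers that are within $\eta$ of the exact variables except with probability $\eta$. Indeed, the formula above, the Box–Muller formula and $-\ln U$ have polynomially bounded derivatives outside sets of inverse-polynomial measure. They can be evaluated in $\mathrm{polylog}(n)$ time and $O(\log^2 n)$ space.

## 3. The basic trial

Both samplers are built from the following trial. Its parameters are:

* powers of two $\epsilon\le\epsilon_0$ and $\lambda\le1/8$, where $\epsilon_0$ is a small absolute constant;
* a *floor* $r>0$;
* a decreasing weight function $\omega$ on $(0,1)$.

We use $\omega(t)=t^{-1/p}$ in Section 4 and $\omega(t)=(t/\rho+(t/\rho)^{1/4})^{-1}$ in Section 5. The numbers $\epsilon,\lambda,r,\rho$ and their inverses are at most $n^{O(1)}$. We first describe the trial with exact, fully independent randomness.

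**Copies.** For each $i$ draw $K_i\in\{0,1,\dots\}$ with $\Pr[K_i\ge l]=\lambda^l$, and draw $t_{i,1},t_{i,2},\dots$ uniformly from $(0,1)$. Define a vector $z$ by
$$z_0=r,\qquad z_{i,l}=x_i\,\omega(t_{i,l})\,\mathbf 1[l\le K_i].$$

**Sketch.** Maintain $y=Gz$ and $y'=G'z$. Both matrices have $k$ rows and independent entries of variance $1/k$. The entries of $G$ are real Gaussians, and those of $G'$ are circularly symmetric complex Gaussians. Only Section 5 uses $G'$. By linearity, $r$ can be supplied after the stream ends. It will always be independent of the trial's randomness.

**Test.** Abbreviate $t_i=t_{i,1}$ and $z_i=z_{i,1}$. Let $g_i,g_i'$ be the columns of $G,G'$ for the entry $(i,1)$. Draw $\tau$ uniformly from $[\epsilon/8,\epsilon/4]$. Index $i$ *passes* if
$$s_i:=\sin\angle(g_i,y)\le\tau .$$
We have a real and a complex estimate of $x_i$:
$$\hat x_i=\frac{\langle g_i,y\rangle}{\omega(t_i)\|g_i\|^2},\qquad \tilde x_i=\frac{(g_i')^*y'}{\omega(t_i)\|g'_i\|^2}.$$

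Let $W=\|z\|$, let $W_i=(W^2-z_i^2)^{1/2}$, and let $\nu_i=W_i/|z_i|\in(0,\infty]$. Write $y=z_ig_i+W_ih_i$. Given $z$, the vectors $g_i,h_i$ are independent with $N(0,1/k)$ entries. Call a pair of vectors *good* if the matrix with these two columns has singular values in $[3/4,3/2]$. By (T1), whp all pairs $(g_i,h_i)$ are good.

**Lemma 1.** Suppose $(g_i,h_i)$ is good.

(a) If $\nu_i\le1$, then $\nu_i/3\le s_i\le2\nu_i$. In particular, $i$ passes if $\nu_i\le\epsilon/16$.

(b) If $i$ passes, then $z_i\ne0$, $\nu_i\le\epsilon$, and $|\hat x_i/x_i-1|\le\epsilon$.

*Proof.* We have $s_i=\min_u\|y-ug_i\|/\|y\|$ and $y-ug_i=(z_i-u)g_i+W_ih_i$. Goodness gives
$$W_i/(2W)\le s_i\le2W_i/W,$$
which implies (a).

If $i$ passes, then $W_i\le\epsilon W/2$. Hence $|z_i|\ge W/2$ and $\nu_i\le\epsilon$. The minimizer $u=\omega(t_i)\hat x_i$ satisfies $|u-z_i|\le\frac43s_i\|y\|\le2s_iW\le\epsilon|z_i|$. ∎

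Let $g,h$ be fresh independent vectors with $N(0,1/k)$ entries. For $\nu>0$ put
$$s(\nu)=\sin\angle(g,g+\nu h),\qquad \zeta(\nu)=\|g+\nu h\|/\nu .$$
Let $\mathcal P(\nu)$ be the event that $(g,h)$ is good and $s(\nu)\le\tau$. By Lemma 1, it holds whp if $\nu\le\epsilon/16$, and never if $\nu>\epsilon$. Let $P_i$ be the event that $(g_i,h_i)$ is good and $i$ passes.

**Lemma 2.** If $x_i\neq0$, then for every measurable $F\ge0$,
$$\mathbb E\big[\mathbf 1_{P_i}F(t_i,s_i,\|y\|)\big]=\lambda\,\mathbb E\int_0^1\mathbf 1_{\mathcal P(\nu)}F\big(t,s(\nu),W\zeta(\nu)\big)\,dt,\qquad\text{where }\nu=\frac{W}{|x_i|\omega(t)} .$$
On the right, $W$ has its unconditional law and is independent of $g,h,\tau$.

*Proof.* The event $P_i$ requires $K_i\ge1$, which has probability $\lambda$. Condition on $K_i\ge1$. Then $K_i-1$ has the original law of $K_i$. So $W_i$ has the unconditional law of $W$ and is independent of $t_i$. Finally, $y=z_i(g_i\pm\nu_ih_i)$, and the sign does not affect the law. ∎

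### Implementation

An *acceptance rule* gives a passing index $i$ a probability $A_i\in[0,1]$. It is computed from $t_i,s_i,\|y\|,\tilde x_i$ and from randomness independent of the trial. We set $A_i=0$ if $i$ does not pass.

The rule is *stable* if the following holds whp for every fixed choice of the copies. If $i$ passes, then negligible relative changes in $t_i,\|y\|,\tilde x_i$ and a negligible additive change in $s_i$ change the value of the rule negligibly. Our rules are elementary formulas, evaluated to $O(\log n)$ bits of precision.

**Lemma 3.** A trial with a stable rule can be implemented with $O(\log n)$ linear counters, $O(\log^2n)$ bits in total, and $\mathrm{polylog}(n)$ worst-case update and query time. It outputs at most one index, and it outputs $i$ with probability $\approx\mathbb EA_i$. Whp, any output $i$ has $x_i\ne0$ and $|\hat x_i/x_i-1|\le\epsilon$.

*Proof.* **Rounding.** Whp every $K_i$ is at most $L=O(\log n)$, so we keep only $D=1+nL$ entries of $z$. Let $\eta$ be a negligible power of two. Round each $t_{i,l}$ up to a multiple of $\eta^2$. Compute the weights and $r$ in fixed point with relative error at most $\eta$. Generate $\tau$ and the matrix entries to within $\eta$, using (T3). All numbers now have $O(\log n)$ bits.

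Whp all $t_{i,l}\ge\eta$. Since $|t\omega'(t)/\omega(t)|=O(1)$, each entry of $z$ then changes by a factor $1\pm O(\eta)$. Whp the matrices have norm $O(\sqrt D)$ and change by $O(\eta\sqrt{kD})$ in norm. Whp their columns have norm $\Theta(1)$, and $\|y\|,\|y'\|=\Theta(\|z\|)$. Thus $g_i,g_i',y,y'$ undergo negligible relative changes.

It follows that $s_i$ changes negligibly. Since $\tau$ has density $8/\epsilon$, whp the same indices pass. For a passing index, whp $|z_i|\ge W/2$ and
$$|\tilde x_i/x_i-1|\le\frac{\|y'-z_ig_i'\|}{|z_i|\,\|g_i'\|}\le2\nu_i\le2\epsilon. \tag{1}$$
So $\tilde x_i$ also undergoes a negligible relative change. By stability, rounding changes $\mathbb EA_i$ negligibly. The same argument applies if we fix any rounded copies and round only the matrices and $\tau$.

**Pseudorandomness.** Use one seed of (T2) for the copies and an independent seed for the matrices. We compare this with the exact trial in four steps, each of which changes $\mathbb EA_i$ negligibly.

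1. Fix the copies, and make the bits of the matrices truly random. A narrow program that reads the matrices row by row computes
$$\|g_i\|^2,\quad\langle g_i,y\rangle,\quad\|y\|^2,\quad\|g_i'\|^2,\quad(g_i')^*y'.$$
It keeps these five sums, the current row's partial inner product with $z$, and that row's entry in column $(i,1)$. The matrices affect $A_i$ only through the five sums, so (T2) applies.
2. With the copies still fixed, replace the rounded matrices and $\tau$ by exact ones.
3. Make the bits of the copies truly random. By rotation invariance of the Gaussian matrices, the conditional expectation of $A_i$ now depends only on $(\mathbf 1[K_i\ge1],t_i,\|z\|^2)$. A narrow program computes this triple, so (T2) applies.
4. Replace the rounded copies by exact ones.

Next fix any rounded copies. With truly random rounded matrices, $(g_i,h_i)$ is good whp, because (T1) leaves slack. The event that $i$ passes but violates Lemma 1(b) is decided by the program in step 1. So Lemma 1(b) holds whp in the implementation too.

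**Finding the candidate.** We use the standard coding technique of [GLPS]. Encode indices, padded as needed, by a binary code of length $O(\log n)$ that corrects a constant fraction of errors in linear time [Spi]. For each code position, independently choose pairwise independent signs for the entries $(j,l)$. Keep two signed sums of the $z_{j,l}$, split according to the bit of $j$'s codeword in that position.

Suppose $\nu_i\le\epsilon$. The contributions $N_0,N_1$ of entries other than $z_i$ to the two sums satisfy $\mathbb E(N_0^2+N_1^2)\le\epsilon^2z_i^2$. The sum of larger magnitude reveals the bit of $i$ unless $|N_0|+|N_1|\ge|z_i|$. This has probability at most $2\epsilon^2$. For small $\epsilon_0$, a Chernoff bound shows that decoding returns $i$ whp.

The trial decodes one candidate $i$ and outputs it with probability $A_i$. Whp any passing index is this candidate, which proves the lemma. ∎

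## 4. Proof of Theorem 1

Decrease $\epsilon$ by a constant factor so that it is a power of two and at most $\epsilon_0$.

**The floor.** We first obtain $R$ with $\|x\|_\infty\le R\le4\|x\|_p$ whp. The sketch of [AMS] gives $R_2\in[\|x\|_2,2\|x\|_2]$ whp, with $O(\log n)$ counters and $O(\log^2n)$ bits. For $p\le2$ take $R=R_2$.

For $p>2$ let $B=\lceil n^{1-2/p}\rceil$. CountSketch [CCF], with $O(B\log n)$ counters and $O(B\log^2 n)$ bits, gives $x^*$ such that whp
$$\|x^*-x\|_\infty\le\|x\|_2/\sqrt B\le\|x\|_p.$$
Take $R=\|x^*\|_\infty+R_2/\sqrt B$.

Condition on a valid $R$. Use trials with $r=\epsilon R$ and $\omega(t)=t^{-1/p}$, and accept every passing index. This rule is stable.

**The output law.** Let $x_i\neq0$ and apply Lemma 2 with $F=1$. Here $t=|x_i|^pW^{-p}\nu^p$. As $t$ runs over $(0,1)$, $\nu$ runs over $(0,W/|x_i|)$. This interval contains $(0,\epsilon)$, because $W\ge r\ge\epsilon|x_i|$. Since $\mathcal P(\nu)$ is impossible for $\nu>\epsilon$,
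$$\Pr[P_i]=\lambda\kappa\,\mathbb E[W^{-p}]\,|x_i|^p,\qquad \kappa=\int_0^\epsilon\Pr[\mathcal P(\nu)]\,p\nu^{p-1}d\nu\ \ge\ \tfrac12(\epsilon/16)^p .$$
The coefficient of $|x_i|^p$ does not depend on $i$. By Lemma 3, the implemented trial outputs each $i$ with probability $\approx q\pi_i$, where
$$q=\lambda\kappa\|x\|_p^p\,\mathbb E[W^{-p}].$$

**The success probability.** We claim that
$$\Pr\big[W^2\le r^2+8\lambda H\|x\|_p^2\big]\ge1/2. \tag{2}$$
Rescale so that $\|x\|_p=1$. Since $\mathbb EK_i\le2\lambda$, the probability that some copy has $t_{i,l}<\pi_i$ is at most $2\lambda\le1/4$.

Let $\phi(u)=\int_1^u w^{-2/p}dw$, which is increasing and concave. The expected sum of squares of the copies with $t_{i,l}\ge\pi_i$ is at most
$$2\lambda\sum_{i:x_i\ne0}x_i^2\int_{\pi_i}^1t^{-2/p}dt=2\lambda\sum_{i:x_i\neq0}\pi_i\,\phi(1/\pi_i)\le2\lambda\phi(n)\le2\lambda H,$$
by Jensen's inequality. Markov's inequality now gives (2).

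* For $p\le2$ take $\lambda=1/8$. Then (2) gives $q=\Omega(\epsilon^pH^{-p/2})=\Omega(\epsilon^p/H)$.
* For $p>2$ take $\lambda$ to be the largest power of two not exceeding $\epsilon^2/(8H)$. Then $W=O(\epsilon\|x\|_p)$ with probability at least $1/2$, so $q=\Omega(\epsilon^2/H)$.

Run $v'=O(v)$ independent trials and return the first output, together with its estimate $\hat x_i$. Index $i$ is returned with probability $\approx(1-(1-q)^{v'})\pi_i$, and $(1-q)^{v'}\le\delta/2$ for a suitable constant in $v'$. The remaining claims follow from Lemma 3. ∎

## 5. Proof of Theorem 2

Now $p=2$. Fix $\lambda=1/8$, and fix $\epsilon\le\epsilon_0$ to be a sufficiently small constant power of two.

### 5.1 A telescoping decomposition

Let $\psi(a)=\sqrt{1+a^2}-1$. It is convex, and for $a\ge0$ it satisfies
$$\tfrac13\min(a,a^2)\le\psi(a)\le\min(a,a^2). \tag{3}$$
For $r>0$ define
$$Q_r(u)=2r^2\psi(u/r)=\frac{2u^2}{1+\sqrt{1+u^2/r^2}},$$
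$$\Psi(r)=\sum_i\psi(x_i/r),\qquad T(r)=\sum_iQ_r(x_i)=2r^2\Psi(r).$$
As $r$ decreases from $\infty$ to $0$, $Q_r(u)$ decreases from $u^2$ to $0$.

Let $\gamma\in(0,1/2)$ be an absolute constant chosen below. Put $r_j=Mn^{c+1}(1-\gamma)^j$. Let $J=O(\log n)$ be the first index with $r_J\le n^{-c-1}$.

Suppose we have independent steps $j=0,\dots,J-1$, where step $j$ outputs $i$ with probability
$$\approx\frac{Q_{r_j}(x_i)-Q_{r_{j+1}}(x_i)}{T(r_j)} \tag{4}$$
and otherwise outputs nothing. Return the first output, or FAIL if there is none.

Step $j$ outputs nothing with probability $\approx T(r_{j+1})/T(r_j)$. So it is reached with probability $\approx T(r_j)/T(r_0)$. Therefore $i$ is returned with probability
$$\approx\sum_{j<J}\frac{Q_{r_j}(x_i)-Q_{r_{j+1}}(x_i)}{T(r_0)}=\frac{Q_{r_0}(x_i)-Q_{r_J}(x_i)}{T(r_0)}=\big(1\pm O(n^{-c-1})\big)\pi_i .$$
The last equality uses $|x_i|/r_0\le n^{-c-1}$ and $Q_{r_J}(x_i)\le2r_J|x_i|\le2r_Jx_i^2$.

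It remains to realize all the steps (4) in $O(\log^3n)$ bits. We do so using the following proposition, in which $\rho,r$ and their inverses are at most $n^{O(1)}$.

**Proposition 4.** For a sufficiently small absolute constant $\gamma$ and every $\rho$, there is a sketch, called a *unit of rate $\rho$*, with $O(\log^2n)$ bits and $\mathrm{polylog}(n)$ update and query time. After the stream it is given $r$, independent of its randomness, such that
$$1/16\le\rho\Psi(r)\le1/4. \tag{5}$$
It then outputs each $i$ with probability $\approx f(x_i)/T(r)$, where $f=Q_r-Q_{(1-\gamma)r}$.

A unit consists of one trial with
$$\omega(t)=\big(t/\rho+(t/\rho)^{1/4}\big)^{-1}$$
and two banks of coins that normalize its output probabilities. These three parts are independent.

### 5.2 Two coins

**Coin A.** Draw a standard exponential $E$. Then draw independent $V_i\sim\mathrm{IG}(\rho E)$ and $N_i\sim N(0,1)$. Maintain the single counter $Y=\sum_ix_i\sqrt{V_i}N_i$. Given $r$, declare heads with probability $(1-\cos(Y/r))/2$. By (T3),
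$$\mathbb E\cos(Y/r)=\mathbb E\exp\Big(-\sum_i\frac{V_ix_i^2}{2r^2}\Big)=\mathbb E\,e^{-\rho E\Psi(r)}=\frac1{1+\rho\Psi(r)}.$$
So the probability $b$ of heads satisfies
$$b=\frac{\rho\Psi(r)}{2(1+\rho\Psi(r))},\qquad \frac1{2b}-1=\frac1{\rho\Psi(r)} . \tag{6}$$
Under (5), $b\in[1/34,1/10]$.

**Coin B.** Draw fresh copies $z$ as in the trial. Maintain the four counters $\Gamma z$, where $\Gamma$ has four rows of independent $N(0,1)$ entries. Given $r$, draw $\nu$ uniformly from $(0,\epsilon)$ and draw fresh $g,h,\tau$. Declare heads with probability
$$\mathbf 1_{\mathcal P(\nu)}\,\frac{s(\nu)}{2\nu}\,\exp\Big(-\frac{\zeta(\nu)^2\|\Gamma z\|^2}{2r^2}\Big).$$
This is at most $1$ by Lemma 1(a). Put $\chi(u)=(1+u^2/r^2)^{-2}$. Averaging over $\Gamma$ shows that the probability of heads is
$$\theta=\frac1{2\epsilon}\,\mathbb E\int_0^\epsilon\mathbf 1_{\mathcal P(\nu)}\,s(\nu)\,\chi\big(W\zeta(\nu)\big)\frac{d\nu}\nu . \tag{7}$$

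Under (5), $\theta$ is at least a positive absolute constant. To see this, put $a_i=|x_i|/r$. By (3) and (5),
$$\rho\sum_i\min(a_i,a_i^2)\le3/4. \tag{8}$$
Since $\omega(t)\le\min(\rho/t,(\rho/t)^{1/4})$, we have both $\int_0^1\omega^2\,dt\le3\rho$ and $\int_0^1\min(1,a^2\omega^2)\,dt\le2\rho a$. Using $\mathbb EK_i=1/7$, we get
$$\mathbb E\sum_{i,l}\min(1,z_{i,l}^2/r^2)\le\tfrac37\,\rho\sum_i\min(a_i,a_i^2)<\tfrac12 .$$
So with probability at least $1/2$ the sum is below $1$, and then $W^2\le2r^2$. Restrict (7) to this event, to good $(g,h)$, and to $\nu\in[\epsilon/32,\epsilon/16]$. There $\mathcal P(\nu)$ holds, $s(\nu)\ge\nu/3$, and $\zeta(\nu)=O(1)$. Hence $\theta=\Omega(1)$.

**Banks.** A *bank* consists of $m=O(\log n)$ coins of one kind. All their counters are generated from a single seed of (T2), so a bank takes $O(\log^2n)$ bits. For every fixed $r$, its number of heads is within negligible total variation distance of the ideal binomial law, for two reasons.

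* Rounding as in (T3) and Lemma 3 changes each bias negligibly. For coin A, whp $Y/r$ changes negligibly. For coin B, whp $\nu$ and $\|\Gamma z\|/\|z\|$ exceed $\sqrt\eta$, so the exponent undergoes a negligible relative change. The factor in front uses only fresh randomness, and it can be simulated to any inverse-polynomial accuracy.
* Once the fresh randomness is fixed, a narrow program computes the number of heads. It handles one coin at a time and keeps $O(1)$ numbers.

Let $X_A,X_B$ be the numbers of heads in the two banks of the unit. Put
$$Z=\frac1{2\epsilon\lambda}\cdot\frac{m+1}{X_B+1}\cdot\frac{\rho}{2r^2}\Big(\frac{m+1}{2(X_A+1)}-1\Big).$$
For $X\sim\mathrm{Bin}(m,\beta)$, the identity $\frac{m+1}{l+1}\binom ml=\binom{m+1}{l+1}$ gives
$$\mathbb E\,\frac{m+1}{X+1}=\frac{1-(1-\beta)^{m+1}}\beta .$$
Under (5), this formula, (6) and Chernoff bounds yield
$$2\epsilon\lambda\theta\,T(r)\,\mathbb EZ\approx1,\qquad 0\le Z\le O(\rho/r^2)\ \text{whp},\qquad |Z|\le O(m^2\rho/r^2)\ \text{always}. \tag{9}$$
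The constants in (9) are absolute. In particular, they do not depend on $\gamma$.

### 5.3 Proof of Proposition 4

Let $\ell(t)=-\omega'(t)/\omega(t)$, so that $\frac1{4t}\le\ell(t)\le\frac1t$. The acceptance rule for a passing index is
$$A_i=s_i\,\ell(t_i)\,\chi(\|y\|)\,\operatorname{Re}f(\tilde x_i)\,Z,\qquad\text{clipped to }[0,1].$$
Here $f$ is extended to complex arguments using principal square roots. Indices with $x_i=0$ are output with negligible probability, so fix $i$ with $x_i\ne0$. Write $a=|x_i|/r$.

**Step 1: the estimate of $f(x_i)$ is unbiased.** Put $r'=(1-\gamma)r$, $S=\sqrt{1+u^2/r^2}$ and $S'=\sqrt{1+u^2/r'^2}$. Direct calculation gives
$$f(u)=\frac{2u^4\,(r'^{-2}-r^{-2})}{(1+S)(1+S')(S+S')} . \tag{10}$$
In particular,
$$0<f(x_i)\le O(\gamma)\,r^2\min(a,a^4). \tag{11}$$

Consider the complex disc $|u/x_i-1|\le3\epsilon$. On it, $u^2=x_i^2(1+O(\epsilon))$. So both radicands have positive real part, and each factor in (10) is $1+O(\epsilon)$ times its value at $x_i$. For small $\epsilon$, it follows that $f$ is analytic on the disc and $|f(u)/f(x_i)-1|\le1/2$ there.

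Define $f^*=\operatorname{Re}f(\tilde x_i)$ if $|\tilde x_i/x_i-1|\le2\epsilon$, and $f^*=f(x_i)$ otherwise. Then $0\le f^*\le2f(x_i)$. By (1), whp the first case holds if $i$ passes.

Condition on everything except $G'$, with $z_i\neq0$. The error
$$\frac{\tilde x_i}{x_i}-1=\frac{(g_i')^*(y'-z_ig_i')}{z_i\|g_i'\|^2}$$
has a rotation-invariant law in $\mathbb C$. This is because $y'-z_ig_i'$ is circularly symmetric and independent of $g_i'$. By the mean value property of analytic functions, the conditional expectation of $f^*$ is exactly $f(x_i)$.

**Step 2: clipping has a negligible effect.** Put $w=\omega(t_i)$. The definition of $\omega$ gives
$$\ell(t_i)\le1/t_i\le16\max(w,w^4)/\rho .$$
On $P_i$ we have $\|y\|\ge\frac34|x_i|w$. So with $U=\max(1,\|y\|/r)$, we get $w\le4U/(3a)$. Also $\chi(\|y\|)\le U^{-4}$. Hence, on $P_i$,
$$\ell(t_i)\,\chi(\|y\|)\le\frac{O(1)}{\rho\min(a,a^4)} . \tag{12}$$

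Define
$$A_i^*=\mathbf 1_{P_i}\,s_i\,\ell(t_i)\,\chi(\|y\|)\,f^*Z .$$
By (9), (11) and (12), $|A_i^*|=O(m^2)$ always, and $0\le A_i^*\le O(\gamma)$ whp. Choose $\gamma$ so that the last bound is at most $1$. Then $A_i=A_i^*$ whp, and so $\mathbb EA_i\approx\mathbb EA_i^*$.

These bounds hold for every fixed choice of the copies, so they also prove stability. Indeed, for a passing index the product of the factors other than $s_i$ is $O(1)$ whp. Moreover, a small relative change in the argument of $\ell$, $\chi$ or $f$ (within the disc) causes a relative change of at most the same order in its value.

**Step 3: the expectation.** The variable $Z$ is independent of the trial. By Step 1 and Lemma 2,
$$\mathbb EA_i^*=f(x_i)\,\mathbb EZ\cdot\lambda\,\mathbb E\int_0^1\mathbf 1_{\mathcal P(\nu)}\,s(\nu)\,\chi\big(W\zeta(\nu)\big)\,\ell(t)\,dt,\qquad\nu=\frac W{|x_i|\omega(t)} .$$
Here $\ell(t)\,dt=d\nu/\nu$.

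By (8), $\rho\min(a,a^4)\le1$. Therefore $a\,\omega(1)\le\min(\rho a,\rho^{1/4}a)\le1$. Since $W\ge r$, the variable $\nu$ ranges over an interval containing $(0,1)$. The integrand vanishes for $\nu>\epsilon$, so by (7) the expected integral equals $2\epsilon\theta$. By (9),
$$\mathbb EA_i^*=2\epsilon\lambda\theta\,f(x_i)\,\mathbb EZ\approx f(x_i)/T(r).$$
Lemma 3 completes the proof. ∎

### 5.4 Assigning units to steps

All values $\Psi(r_j)$ and their inverses are at most $n^{O(1)}$. Take as rates the $O(\log n)$ powers of two in a sufficiently wide polynomial range. For each rate, maintain $\lceil1+2/\gamma\rceil$ independent units and one additional, independent bank of A-coins. This takes $O(\log^3n)$ bits.

After the stream, use the additional banks to estimate the bias (6) for every pair $(\rho,r_j)$. By a union bound, whp every estimate has error at most $0.01$. Let $\rho_j$ be the largest rate whose estimate at $r_j$ is at most $0.08$.

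The bias is increasing in $\rho\Psi$. It equals $1/10$ at $\rho\Psi=1/4$ and $1/18$ at $\rho\Psi=1/8$. Hence $\rho_j\Psi(r_j)\le1/4$ and $2\rho_j\Psi(r_j)>1/8$, so (5) holds.

By convexity of $\psi$ and $\psi(0)=0$, we have $\Psi(r_{j+1})\ge\Psi(r_j)/(1-\gamma)$. So any one rate satisfies (5) for at most $1+(\ln4)/\gamma$ values of $j$. Each step $j$ can therefore be given its own unit of rate $\rho_j$. In the negligible event that this assignment is impossible, output FAIL.

Conditioned on the additional banks, the steps are independent, and by Proposition 4 they satisfy (4). Section 5.1 then shows that the output is within total variation distance $n^{-c}$ of $\pi$. There are $O(\log n)$ units and banks, so updates and queries take $\mathrm{polylog}(n)$ time. This proves Theorem 2. ∎

For $p>2$, we do not claim that the dependence on $\delta$ in Theorem 1 is optimal.
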